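\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,esint}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\UU}{\mathsf U}
\newcommand{\VV}{\mathsf V}
\newcommand{\ii}{\mathrm i}
\newcommand{\hh}{\mathfrak h}
\newcommand{\eps}{\varepsilon}
\newcommand{\dx}{\,\mathrm dx}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\title[Quasiconvexity and Schauder theory]{Quasiconvexity and the limits of\\ nonuniformly elliptic Schauder theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{49N60, 49J45, 35B65}
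\keywords{Quasiconvexity, $(p,q)$-growth, Schauder theory, Partial regularity, Relaxation}

\begin{document}

\begin{abstract}
Relaxed minimizers of elliptic integrals with $(p,q)$-growth and small gap are known to be partially regular if the integrand is convex with H\"older coefficients, or quasiconvex without coefficients. We prove that no bound on the gap allows these two results to be merged. There are smooth, strongly polyconvex integrands, with $q/p$ arbitrarily close to one, having a Lipschitz relaxed minimizer whose singular set fills almost all of the domain. Lower semicontinuity fails as well. On the other hand, we prove partial Schauder theory, and gradient continuity under potential theoretic conditions on the data, whenever the gap is at most logarithmic.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}
In this paper we ask whether the partial regularity theory of nonuniformly elliptic quasiconvex integrals survives the presence of coefficients. We consider functionals
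\begin{equation}\label{fun}
\F(w;\Omega):=\int_\Omega\left[F(x,Dw)-f\cdot w\right]\dx,\qquad |z|^p\lesssim F(x,z)\lesssim 1+|z|^q,
\end{equation}
where $\Omega\subset\R^n$, $n\ge2$, is open and bounded and $w$ takes values in $\R^N$, together with their Lebesgue-Serrin-Marcellini extension
\begin{equation}\label{rel}
\bar\F(w;\Omega):=\inf\Big\{\liminf_{j\to\infty}\F(w_j;\Omega)\colon w_j\in W^{1,q}_{\rm loc}(\Omega,\R^N),\ w_j\rightharpoonup w\text{ in }W^{1,p}(\Omega,\R^N)\Big\}.
\end{equation}

\begin{definition}\label{defmin}
We call $u\in W^{1,p}(\Omega,\R^N)$ a local minimizer of \eqref{rel} if $\Omega$ is covered by balls $B\Subset\Omega$ such that $\bar\F(u;B)$ is finite and $\bar\F(u;B)\le\bar\F(u+\varphi;B)$ for every $\varphi\in W^{1,p}(B,\R^N)$ with compact support in $B$.
\end{definition}

Two theories are available, and both hold in the range
\begin{equation}\label{pq}
1<p\le q<\min\Big\{\frac{np}{n-1},\,p+1\Big\}.
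\end{equation}
If $F$ is strongly quasiconvex and independent of $x$, Gmeineder \& Kristensen \cite{gk} prove that relaxed minimizers are regular outside a closed null set. Their result extends that of Schmidt \cite{sch}. In a smaller range of exponents, De Filippis \cite{df} found the optimal conditions on $f$. If instead $F$ is strongly convex in $z$ and
\begin{equation}\label{hol}
|F(x,z)-F(y,z)|+(1+|z|)\,|\partial_zF(x,z)-\partial_zF(y,z)|\lesssim|x-y|^\alpha(1+|z|^q),
\end{equation}
partial regularity is proved by Irving \& Koch \cite{ik}. For $p=q$ the two statements have a classical common extension \cite{fh,gm}. It is therefore natural to expect partial regularity for strongly quasiconvex integrands satisfying \eqref{hol}, at least under the sharp bound $q/p<1+\alpha/n$ of the scalar Schauder theory of De Filippis \& Mingione \cite{dm1,dm2}. Our main result shows that this is false under any bound on $q/p$.

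\begin{theorem}\label{t1}
Let $2\le d\le n$ be integers, $1<p<d<q$, $\eps\in(0,1)$, $\Omega=(0,1)^n$ and $f\equiv0$. There are $N\equiv N(d)$, $\lambda>0$ and $F\in C^\infty(\R^n\times\R^{N\times n})$ satisfying
\begin{equation}\label{good}
\begin{cases}
\ F(x,z)\ge\lambda|z|^p,\\
\ z\mapsto F(x,z)-\lambda(1+|z|^2)^{p/2}\ \text{ is polyconvex for every }x,\\
\ |\partial_x^m\partial_z^lF(x,z)|\le C_m(1+|z|)^{q-l}\ \text{ for all }m\ge0,\ l\in\{0,1,2\},
\end{cases}
\end{equation}
and a Lipschitz local minimizer $u$ of \eqref{rel}, such that:
\begin{itemize}
\item[(i)] the set of points having no neighborhood on which $u$ is $C^1$ has measure at least $1-\eps$;
\item[(ii)] there are Lipschitz maps $u_j\rightharpoonup u$ in $W^{1,p}(\Omega,\R^N)$ with $\lim_j\F(u_j;\Omega)<\F(u;\Omega)$.
\end{itemize}
\end{theorem}

Since $N$ does not depend on $p$ and $q$, no condition of the type $q/p<1+\mathtt o(n,N,\alpha)$ implies partial regularity. By (ii), the lower semicontinuity theorem of Fonseca \& Mal\'y \cite{fm} does not extend to integrands satisfying \eqref{hol} either.

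What fails in Theorem \ref{t1} is that quasiconvexity of the frozen integrands does not carry over to the functional itself, even on small sets. This is the only obstruction. Set $W(z):=(1+|z|^2)^{p/2}-1$.

\begin{definition}\label{defst}
The integrand $F$ is stably quasiconvex if for every $M>0$ there is $\lambda_M>0$ with the following property. For every $\eps>0$ there is $r>0$ such that
\begin{equation}\label{st}
\int_O\left[F(x,A+D\varphi)-F(x,A)\right]\dx\ge\lambda_M\int_OW(D\varphi)\dx-\eps|O|
\end{equation}
whenever $O\subset\Omega$ is open with diameter at most $r$, $|A|\le M$ and $\varphi\in C^\infty_{\rm c}(O,\R^N)$.
\end{definition}

As in \cite{df}, we measure the datum by the potential
\[
\mathbf I^f_{1,m}(x,r):=\int_0^r\Big(s^m\fint_{B_s(x)}|f|^m\,\mathrm dy\Big)^{1/m}\frac{\mathrm ds}s .
\]
The standing assumptions \eqref{assf}-\eqref{assm} are listed in Section \ref{ass}. They ask for a Dini modulus of continuity $\omega(\cdot)$ in $x$, and only on bounded sets of gradients.

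\begin{theorem}\label{t2}
Assume \eqref{pq} and \eqref{assf}-\eqref{assm}, let $F$ be stably quasiconvex, and suppose that $\mathbf I^f_{1,m}(\cdot,r)\to0$ locally uniformly in $\Omega$ as $r\to0$. If $u$ is a local minimizer of \eqref{rel}, then $Du$ is continuous on an open set $\Omega_u\subset\Omega$ with $|\Omega\setminus\Omega_u|=0$. If moreover $\omega(r)=r^\alpha$ and $f\in L^{n/(1-\alpha)}$ for some $\alpha\in(0,1)$, then $Du\in C^{0,\alpha}_{\rm loc}(\Omega_u,\R^{N\times n})$.
\end{theorem}

No relation between $\alpha$ and $q/p$ is required, and the condition on the potential holds for $f\in L(n,1)$, see \cite{df}. Stability turns out to be automatic when the gap is logarithmic, and also when the coefficients enter linearly.

\begin{theorem}\label{t3}
Assume \eqref{assf} and \eqref{sqc}. Then $F$ is stably quasiconvex in each of the following cases.
\begin{itemize}
\item[(i)] $F(x,z)\le(1+|z|^p)\mathcal R(|z|)$ for a nondecreasing function $\mathcal R\ge1$ with
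\begin{equation}\label{osg}
\int_1^\infty\frac{\mathrm dt}{t\,\mathcal R(t)}=\infty .
\end{equation}
\item[(ii)] $F(x,z)=F_0(x,z)+\sum_{\nu=1}^ka_\nu(x)F_\nu(z)$, where $F_0$ is stably quasiconvex, the $F_\nu\ge0$ are quasiconvex and the $a_\nu\ge0$ are continuous on $\bar\Omega$.
\end{itemize}
\end{theorem}

Thus partial Schauder theory holds for general quasiconvex integrands if the ratio between upper and lower growth is $\log|z|$, and can fail if it is $|z|^\eps$, however small $\eps$ is. Case (ii) covers the model $(1+|z|^2)^{p/2}+a(x)\sqrt{1+(\det z)^2}$ for $n-1<p\le n$, where $a$ may vanish.

We point out what is not proved here. Theorem \ref{t1} needs a large target dimension and an integer $d\le n$ between $p$ and $q$. We do not know whether \eqref{osg} is the exact threshold. Unlike \cite{df}, Theorem \ref{t2} concerns nondegenerate integrands only.

\subsection{Nonuniform ellipticity, coefficients, and quasiconvexity}
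Partial regularity under quasiconvexity goes back to Evans \cite{ev} and Acerbi \& Fusco \cite{af}. The relaxed approach to $(p,q)$-growth is due to Marcellini \cite{ma}, and potentials entered partial regularity with Kuusi \& Mingione \cite{km}. The subquadratic counterpart of \cite{df} is \cite{ds}. Convex nonautonomous integrands were treated, before \cite{ik}, by De Maria \& Passarelli di Napoli \cite{dp}. The results we know for quasiconvex nonautonomous integrands assume a special structure, such as the double phase growth considered by Jeong \& Ok \cite{jo} for $q/p\le1+\alpha/n$.

The known counterexamples are of a different nature from ours. Those in \cite{elm,fmm} need $q/p>1+\alpha/n$, and Gangbo's example \cite{ga} against lower semicontinuity uses a discontinuous coefficient. Guerra \& Tione \cite{gt} recently found an isolated singularity for an autonomous, strongly polyconvex integral in the plane. We borrow from \cite{gt} the idea of describing the range of a gradient by polyaffine relations and of building the integrand from the squared distance to it. The use of quadratic null Lagrangians in such constructions goes back to \v Sver\'ak \& Yan \cite{sy}. In our case the range is unbounded, and it has to be rigid for two independent reasons.

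\subsection{Technical novelties}
The proof of Theorem \ref{t1} runs as follows.
\begin{itemize}
\item We construct a periodic map $\phi$ with two cavitation-type singularities $y_1,y_2$, and a nonnegative integrand that vanishes on the range $Z$ of $D\phi$ but is positive at the mean value $0$ of $D\phi$.
\item We add two penalties $E_1,E_2$, where $E_i$ makes it expensive to smooth out $\phi$ at $y_i$. Either penalty alone restores strong polyconvexity.
\item We switch off $E_1$ in some gaps of a Cantor set and $E_2$ in the others. This can be done at arbitrarily large values of $|z|$, so it costs an arbitrarily small power in \eqref{hol}. Each frozen integrand keeps one penalty. A rescaled copy of $\phi$ with its singularities in the right gaps escapes both.
\end{itemize}
For Theorem \ref{t2}, the main step is to remove the error term from \eqref{st} by a Lipschitz truncation at a small level. After that, the coefficients never have to be frozen at large gradients.

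\section{Preliminaries, notation, assumptions}\label{pre}
\subsection{Notation}
The letters $c,C$ stand for positive constants, small and large respectively, that may vary between occurrences. We write $(g)_B=\fint_Bg$, and $\mathsf e_1,\mathsf e_2,\dots$ is the canonical basis. A \emph{minor form} is a linear combination of minors of order at least two. It is \emph{quadratic} if all these minors have order two. A polyaffine function is an affine function plus a minor form. A function is \emph{supported at} $A$ if it has a polyaffine minorant agreeing with it at $A$. A real-valued function is polyconvex exactly when it is supported at every point. We let $W_q$ be defined as $W$, with $q$ in place of $p$. Then $W$ is convex and doubling, and $W\le W_q\le C(W+W^{q/p})$.

\subsection{Structural assumptions}\label{ass}
In Theorems \ref{t2} and \ref{t3} we assume that
\begin{equation}\label{assf}
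\begin{cases}
\ F,\ \partial_zF,\ \partial^2_zF\ \text{ are continuous on }\bar\Omega\times\R^{N\times n},\\
\ \Lambda^{-1}|z|^p\le F(x,z)\le\Lambda(1+|z|^q),\\
\ |\partial_zF(x,z)-\partial_zF(y,z)|\le\Lambda_M\,\omega(|x-y|)\ \text{ if }|z|\le M,
\end{cases}
\end{equation}
for every $M>0$, where $\omega$ is nondecreasing and $\int_0^1\omega(s)\,\mathrm ds/s<\infty$. The frozen integrands are strongly quasiconvex: for every $M$ there is $\lambda_M>0$ such that
\begin{equation}\label{sqc}
\int_{\R^n}\left[F(x_0,A+D\varphi)-F(x_0,A)\right]\dx\ge\lambda_M\int_{\R^n}W(D\varphi)\dx
\end{equation}
for $x_0\in\bar\Omega$, $|A|\le M$ and $\varphi\in C_{\rm c}^\infty(\R^n,\R^N)$. As usual, this implies the Legendre-Hadamard condition and $|\partial_zF|\le C(1+|z|^{q-1})$. The datum is extended by zero outside $\Omega$ and satisfies
\begin{equation}\label{assm}
f\in L^m(\Omega,\R^N),\qquad\frac{n\bar p}{n\bar p-n+\bar p}<m<n,\qquad\bar p:=\min\{p,2\},
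\end{equation}
so that $W^{1,\bar p}$ embeds in $L^{m'}$ on balls.

\subsection{Truncation and extension}
We use the Lipschitz truncation of Acerbi \& Fusco in the following form, see \cite{af0,dms}. Here $O_t$ is the part of $B$ where the maximal function of $|D\varphi|$ exceeds $t$, and \eqref{max} is the maximal theorem for $W$.

\begin{lemma}\label{lip}
Let $B$ be a ball and $\varphi\in C^\infty_{\rm c}(B,\R^N)$. For $t>0$ there are an open set $O_t\subset B$ and a Lipschitz map $\varphi^t$, vanishing on $\partial B$, such that $\varphi^t=\varphi$ on $B\setminus O_t$ and $|D\varphi^t|\le C_0t$, with $C_0\equiv C_0(n,N)\ge1$. Moreover,
\begin{equation}\label{max}
\sum_{k\in\mathbb Z}W(2^k)\,|O_{2^k}|\le C\int_BW(D\varphi)\dx .
\end{equation}
\end{lemma}

The next lemma is a version of the smoothing operator of \cite{fm}.

\begin{lemma}\label{ext}
Let $1<p\le q<np/(n-1)$ and $\sigma\in(0,1/2)$. There is a compact linear operator $\mathcal E_\sigma\colon W^{1,p}(\partial B_1)\to W^{1,q}_0(B_2)$ such that $\mathcal E_\sigma g=g$ on $\partial B_1$ and, with $C$ independent of $\sigma$,
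\[
\int_{B_2}W_q(D\mathcal E_\sigma g)\dx\le C(\sigma T+T^{q/p}),\qquad T:=\int_{\partial B_1}\left[W(D_\tau g)+W(g/\sigma)\right].
\]
\end{lemma}
\begin{proof}
Extend $g$ by $0$-homogeneity, let $s=\big||x|-1\big|$ and put $\mathcal E_\sigma g(x):=(1-s/\sigma)_+\fint_{B_1}g(x+sy/4)\,\mathrm dy$. By Jensen's inequality, $W(D\mathcal E_\sigma g(x))\le Ca_s(x/|x|)$ for $s<\sigma$, where $a_s(\theta)$ is the mean of the integrand of $T$ on the spherical cap with center $\theta$ and radius $s$. Since $\int a_s=T$ and $a_s\le Cs^{1-n}T$, we have $\int a_s^{q/p}\le Cs^{-(n-1)(q/p-1)}T^{q/p}$. Integrating in $s$ gives the estimate. The trace property is clear for smooth $g$ and follows in general by density. Finally, the estimate also holds for an exponent larger than $q$, and $D\mathcal E_\sigma g_j\to0$ almost everywhere if $g_j\rightharpoonup0$. This gives compactness.
\end{proof}

\section{A rigid set of gradients}\label{rigid}
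In this section and the next, $d,p,q$ are as in Theorem \ref{t1}, and we work in dimension $d$ until Section \ref{pf1}. We fix $\delta\in(0,1/10)$ so small that
\begin{equation}\label{kappa}
\kappa:=\frac{1+\delta}{1-2\delta}\in(1,2)\qquad\text{satisfies}\qquad p<\frac d\kappa,\qquad d\Big(1+\kappa-\frac1\kappa\Big)<q .
\end{equation}
All constants may depend on $d$ and $\delta$.

\subsection{The homogeneous model}
For $y=r\theta$ with $r>0$ and $\theta\in S^{d-1}$, we use the variable $w:=r^{2\delta-1}\theta$. Cover $S^{d-1}$ by finitely many caps $I_l=\{|\theta-\theta_l|<1/10\}$, and choose smooth functions $\sigma_l\ge0$ that are positive exactly on $I_l$. Let $\mathcal C_l$ be the closed cone over $\{|\theta-\theta_l|\le1/2\}$. We write $l'\perp l$ if $I_{l'}\cap I_l=\emptyset$. Then
\begin{equation}\label{caps}
\sum_{l'\perp l}\sigma_{l'}(\theta)\ge c\qquad\text{if }\theta\notin\mathcal C_l .
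\end{equation}
Define $g_l(y):=\sigma_l(\theta)r^{2\delta}\theta$ and $v(y):=r^{-\delta}\theta$. In a frame starting with $\theta$, the matrix $Dg_l$ is triangular with diagonal $\sigma_l|w|(2\delta,1,\dots,1)$. If $\tr_2$ denotes the sum of the principal minors of order two, then
\begin{equation}\label{dets}
\det Dg_l=2\delta(\sigma_l|w|)^d,\qquad\tr_2Dg_l=c\,(\sigma_l|w|)^2,\qquad\det Dv=-\delta r^{-d(1+\delta)} .
\end{equation}
Complete $\theta_l$ to an orthonormal basis $\theta_l,\nu_2,\dots,\nu_d$. For $2\le j\le d$ let $h_{l,j}$ be a complex-valued $2\delta$-homogeneous function, smooth on $\R^d\setminus\{0\}$, that equals $(y\cdot\theta_l+\ii\,y\cdot\nu_j)^{2\delta}$ on $\mathcal C_l$.

Let $\Psi$ be the map formed by the real components of all $g_l$ and $h_{l,j}$. We write $D\Psi(y)=\HH(w)$ and $Dv(y)=\mathcal K(w)$. The maps $\HH$ and $\mathcal K$ are smooth and nonzero for $w\ne0$, and positively homogeneous of degrees $1$ and $\kappa$. We set
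\[
\Gamma:=\{(\HH(w),\mathcal K(w))\colon w\in\R^d\}.
\]
Summing $\det$, respectively $\tr_2$, over the blocks $Dg_l$ defines a minor form $P_0$ and a quadratic minor form $Q_0$ with $P_0(\HH(w))\ge c|w|^d$ and $Q_0(\HH(w))\ge c|w|^2$.

\begin{lemma}\label{cone}
\emph{(i)} For each $l$ there is a quadratic minor form $Q_l$ such that $Q_l(\HH(w')-\HH(w))\ge|w'-w|^2$ whenever $w/|w|\in I_l$ and $w'\in\R^d$.

\emph{(ii)} Let $\mu_j$ be finitely supported probability measures on $\Gamma$ whose barycenters converge to $A=(A',A'')$. Suppose that $\int M(\HH)\,\mathrm d\mu_j\to M(A')$ for every minor $M$. Then $\mu_j$ converges weakly to the Dirac mass at $A$.
\end{lemma}
\begin{proof}
Let $J_l$ be the sum over $j$ of the Jacobians of $h_{l,j}$ in the directions $\theta_l,\nu_j$. It is a quadratic minor form. For $y,y'\in\mathcal C_l\setminus\{0\}$ put $\omega_j=y\cdot\theta_l+\ii\,y\cdot\nu_j$, and define $\omega_j'$ likewise. The Cauchy-Riemann equations give
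\begin{equation}\label{chart}
J_l(\HH(w')-\HH(w))=4\delta^2\sum_{j=2}^d\big|(\omega_j')^{2\delta-1}-\omega_j^{2\delta-1}\big|^2\ge c|w'-w|^2 .
\end{equation}
To see the inequality, note that $\operatorname{Re}\omega_j\ge7|y|/8$. If $|y|$ and $|y'|$ differ by a large factor, both sides are comparable to $\max\{|w|,|w'|\}^2$. Otherwise both are comparable to $|y|^{4\delta-4}|y-y'|^2$. By continuity, the inequality between the outer terms holds for all $w,w'\in\mathcal C_l$.

For $w/|w|\in I_l$ and arbitrary $w'$, it follows that $J_l(\HH(w')-\HH(w))\ge c|w|^2-C|w'|^2$. The blocks $Dg_{l'}$ with $l'\perp l$ vanish at $w$. We add to $J_l$ a large multiple of the sum of $\tr_2$ over these blocks. By \eqref{caps}-\eqref{chart}, a multiple of the resulting form satisfies (i).

For (ii), regard $\mu_j$ as measures in $w$. Testing with $P_0$ shows that their $d$-th moments are bounded. If all the blocks of $A'$ corresponding to the $g_l$ have zero determinant, these moments tend to zero and we are done. Otherwise some block $l$ is invertible. If $l'\perp l$, the minors of order two with one row in block $l$ and one in block $l'$ vanish on $\Gamma$, hence at $A'$. Each row of block $l'$ of $A'$ is then parallel to $d$ independent vectors, so it is zero. By \eqref{caps} and \eqref{dets}, $\int_{\R^d\setminus\mathcal C_l}|w|^d\,\mathrm d\mu_j\to0$. We may therefore move the mass outside $\mathcal C_l$ to the origin without changing any limit. Now \eqref{chart} yields
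\[
c\iint|w-w'|^2\,\mathrm d\mu_j\,\mathrm d\mu_j\le2\int J_l(\HH)\,\mathrm d\mu_j-2J_l\Big(\int\HH\,\mathrm d\mu_j\Big)\to0 .
\]
Every weak limit of $\mu_j$ is thus a Dirac mass. It sits at $A$ because $\kappa<d$.
\end{proof}

\subsection{The periodic map}
Let $\T=\R^d/2\pi\mathbb Z^d$, $y_1=\frac\pi2\mathsf e_1$, $y_2=\frac{3\pi}2\mathsf e_1$, $\T'=\T\setminus\{y_1,y_2\}$ and $t(y):=\dist(y,\{y_1,y_2\})^{2\delta-1}$. Fix $r_0=1/4$ and $\chi\in C_{\rm c}^\infty(B_{2r_0})$ with $\chi=1$ on $B_{r_0}$. For $i=1,2$ set
\[
\psi_i:=(\chi\Psi)(\cdot-y_i),\qquad v_i:=(\chi v)(\cdot-y_i).
\]
By \eqref{dets}, the function $P_0(D\psi_1)+P_0(D\psi_2)-\det Dv_i$ tends to $+\infty$ at $y_1$ and $y_2$, and its integral is $+\infty$. Its truncation $\mathsf m$ at a high level is thus continuous on $\T$ and has positive mean. Approximate $(\mathsf m)_\T-\mathsf m$ uniformly by a smooth function with zero mean, and write the latter as a divergence. We obtain a smooth vector field $X_i$ on $\T$ with
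\begin{equation}\label{charge}
P_0(D\psi_1)+P_0(D\psi_2)-\det Dv_i+\operatorname{div}X_i>0\qquad\text{on }\T' .
\end{equation}

Let $e_a(y):=e^{\ii a\cdot y}$ for $a\in\mathcal A:=\{-1,0,1\}^d$, and let $1,\tau_1,\tau_2,\dots$ be a basis of the real trigonometric polynomials with frequencies in $\mathcal A$. We define $\psi_0$ as the map with the following components:
\begin{itemize}
\item all $\tau_\nu$;
\item $g$ and all $g\tau_\nu$, for each component $g$ of $X_1$ or $X_2$;
\item all $g\,(\tau_\nu-\tau_\nu(y_i))$, for each component $g$ of $\psi_i$ or $v_i$, $i=1,2$.
\end{itemize}
Our periodic map is $\phi:=(\psi_0,\psi_1,\psi_2,v_1,v_2)\colon\T'\to\R^N$, and $N$ depends only on $d$. We split matrices $z\in\R^{N\times d}$ accordingly, and write
\[
z=(\zeta,\xi),\qquad\zeta=(\zeta_0,\zeta_1,\zeta_2),\qquad\xi=(\xi_1,\xi_2),\qquad z_i=(\zeta_i,\xi_i).
\]
We also put $P(z):=P_0(\zeta_1)+P_0(\zeta_2)$ and
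\[
Z:=D\phi(\T'),\qquad\hat Z:=Z\cup\{0\},\qquad Z_\infty:=\{z\colon\zeta_0=0,\ z_1,z_2\in\Gamma,\ |z_1||z_2|=0\}.
\]

Let $g$ be the constant $1$ or a component of some $X_i,\psi_i,v_i$, and let $a\in\mathcal A$. Expanding $e_a$ in our basis expresses $ge_a$, up to a constant, as a complex combination of components of $\phi$. Denote by $z[g,a]\in\mathbb C^d$ the same combination of rows of $z$. These vectors determine $z$. The product rule gives
\begin{equation}\label{module}
z[g,a-b]\wedge z[1,b]=z[g,a]\wedge\ii b\qquad\text{for }z\in\hat Z,\quad b=\pm\mathsf e_j,\quad a,a-b\in\mathcal A .
\end{equation}
In particular, $\operatorname{div}X_i=H_i(D\phi)$ for a quadratic minor form $H_i$ in $\zeta_0$, and \eqref{charge} becomes
\begin{equation}\label{cert}
P(z)+H_i(z)-\det\xi_i>0\qquad\text{for all }z\in Z,\ i=1,2 .
\end{equation}

\subsection{The natural metric}\label{metric}
We define
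\begin{gather*}
\UU(z):=|\zeta|^2+(1+|\xi|^2)^{1/\kappa},\qquad\VV:=\UU^{d/2},\qquad\|z\|:=|\zeta|+|\xi|^{1/\kappa},\qquad T_sz:=(\zeta/s,\xi/s^\kappa),\\
\Xi(z):=\big(\zeta,(1+|\xi|^2)^{\frac{1-\kappa}{2\kappa}}\xi\big),\qquad\Delta(z,B):=|\Xi(z)-\Xi(B)|,\qquad\Delta(z):=\inf_{B\in\hat Z}\Delta(z,B).
\end{gather*}
Then $\Xi$ is a diffeomorphism, $1+|\Xi|^2\approx\UU$, $\UU(D\phi)\approx t^2$ and $T_sZ_\infty=Z_\infty$. Moreover,
\begin{equation}\label{Pco}
P\ge c\VV-C\ \text{ on }\hat Z,\qquad P\ge c|\zeta|^d\ \text{ on }Z_\infty .
\end{equation}
The functions $\UU$ and $\VV$ are convex, and as quadratic forms
\begin{equation}\label{Vhess}
\partial^2\VV\approx\UU^{d/2-1}\partial^2\UU,\qquad c(1+|z|)^{d/\kappa-2}\le\partial^2\VV\le C(1+|z|)^{d-2}.
\end{equation}
The second component of $\Xi$ is the usual $V$-function with exponent $2/\kappa\in(1,2)$. Its standard properties \cite[Lemma 2.1]{cfm} give the following, where $s=\UU(B)^{1/2}$ and $h=T_s(z-B)$:
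\begin{gather}
\VV(z)-\VV(B)-\partial\VV(B)(z-B)\le C(\UU(z)+s^2)^{d/2-1}\Delta(z,B)^2,\label{breg}\\
\Delta(z,B)^2\ge cs^2\min\{|h|^2,|h|\}.\label{low}
\end{gather}

We next describe the geometry of $Z$. On $B_{r_0}(y_i)$ we use the variable $w$ associated with $y-y_i$. There $z_i=(\HH(w),\mathcal K(w))$ and $z_{3-i}=0$. Each entry of $D\psi_0$ is a finite sum of products of a smooth function and a homogeneous function of degree at least $-\delta$. Hence
\begin{equation}\label{mild}
|\partial_w^mD\psi_0|\le C_m|w|^{\beta-m}\quad\text{for }m\ge0,\qquad\beta:=\frac\delta{1-2\delta}<1 .
\end{equation}
Thanks to the components $\tau_\nu$, the map $D\phi$ is an injective immersion that stays away from $0$. It is also proper. Thus $\Xi(\hat Z)$ is a closed embedded submanifold together with an isolated point. By \eqref{mild}, the dilates $s^{-1}\Xi(Z)$ converge as $s\to\infty$, smoothly on compact sets not containing $0$, to two cones meeting only at $0$. These cones are embedded away from $0$, since $\HH$ is bi-Lipschitz by Lemma \ref{cone}(i). Therefore the squared distance to $\Xi(\hat Z)$ is smooth on $\{X\colon\dist(X,\Xi(\hat Z))\le c(1+|X|)\}$, and its derivatives of order $m$ are $O((1+|X|)^{2-m})$ there.

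\subsection{Monotonicity and separation}
\begin{lemma}\label{mono}
For each $B\in Z$ there is a quadratic minor form $Q_B$ in $\zeta$, with coefficients bounded independently of $B$, such that $Q_B(B'-B)\ge\Delta(B',B)^2$ for all $B'\in\hat Z$.
\end{lemma}
\begin{proof}
Let $B=D\phi(y)$ and, at first, $B'=D\phi(y')$. Put $u_a=e_a(y'-y)-1$, so that $(B'-B)[1,a]=\ii a\,e_a(y)u_a$. If $a,b\in\mathcal A$ are independent, $u_au_b$ is therefore the value at $B'-B$ of a complex quadratic minor form whose coefficients are bounded and independent of $y'$. For distinct basis vectors $a,b$ we have
\[
u_au_b+u_{a+b}u_{-a}=-u_a-u_{-a}=|u_a|^2 .
\]
Summing over $a$, we find a form $Q'$ with $Q'(B'-B)\ge c\dist(y,y')^2$. It is then enough to find $Q''$ with
\begin{equation}\label{Q2}
Q''(B'-B)\ge c\Delta(B',B)^2-C\dist(y,y')^2 .
\end{equation}
Note that $\Delta(B',B)\le C(t(y)+t(y'))$ in all cases.

Suppose $y\in B_{r_0/2}(y_i)$ and $w/|w|\in I_l$. Take $Q''=Q_l(\zeta_i)+Q_0(\zeta_{3-i})$. If $y'\in B_{r_0}(y_i)$, then \eqref{Q2} follows from Lemma \ref{cone}(i), because $\Xi(D\phi)$ is a Lipschitz function of $w$ there. Otherwise $\dist(y,y')\ge r_0/2$ and $D\psi_i(y')$ is bounded. Hence $Q''(B'-B)\ge c(t(y)^2+t(y')^2)-C$, which gives \eqref{Q2}.

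Suppose $y$ lies outside both balls $B_{r_0/2}(y_i)$, so that $B$ is bounded. Take $Q''=Q_0(\zeta_1)+Q_0(\zeta_2)$. If $y'$ lies outside both balls $B_{r_0/4}(y_i)$, all terms in \eqref{Q2} are $O(\dist(y,y')^2)$. Otherwise $\dist(y,y')\ge r_0/4$ and $Q''(B'-B)\ge ct(y')^2-C$. Again \eqref{Q2} holds.

Finally, we average the inequality just proved over $y'\in\T$. Since $\psi=(\psi_0,\psi_1,\psi_2)$ belongs to $W^{1,2}(\T)$, both $D\psi$ and its minors of order two have zero mean. Thus $Q_B(-B)\ge|D\psi(y)|^2\ge c\Delta(0,B)^2$. Multiplying $Q_B$ by a constant, we also cover $B'=0$.
\end{proof}

In the next lemma no minor with two rows in $\xi$ is used. This will allow us to smooth out the singularities of $\phi$ at no cost.

\begin{lemma}\label{sep}
\emph{(i)} If $A\notin\hat Z$, there is a polyaffine $\Pi$ with $\Pi(A)>0$ and $\Pi\le-3\VV$ on $\hat Z$. Apart from affine terms, $\Pi$ contains only minors of $\zeta$ and minors of order two with one row in $\zeta$.

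\emph{(ii)} If $A\notin Z_\infty$, there is a polyaffine $\Pi$ with $\Pi(A)>0$ and $\Pi\le-(1+|\zeta|^d)$ on $Z_\infty$. Apart from affine terms, $\Pi$ contains only minors of $\zeta$. The same holds for $\Gamma$ in the variable $z_i$.
\end{lemma}
\begin{proof}
It suffices to find $\Pi$ of the stated form that is positive at $A$ and nonpositive on the set in question. Indeed, by \eqref{Pco} we can then subtract a small multiple of $P+C$ and multiply by a large constant. If no such $\Pi$ exists, the separation theorem gives finitely supported probability measures $\mu_j$ on the set, such that the means of $z$ and of all permitted minors converge to their values at $A$. We show that $A$ then belongs to the set.

In case (ii), the marginals of $\mu_j$ in $z_1$ and $z_2$ converge to Dirac masses by Lemma \ref{cone}(ii). Hence $\mu_j$ converges to the Dirac mass at $A$, and we conclude because the set is closed.

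In case (i), view $e_a$, for $a\neq0$, as a function on $\hat Z$ that vanishes at $0$, so that $z[1,a]=\ii a\,e_a$. Then $A[1,a]=\ii a\,\alpha_a$, where $\alpha_a=\lim\int e_a\,\mathrm d\mu_j=\overline{\alpha_{-a}}$. The identities \eqref{module} pass to $A$. For $g=1$ and distinct basis vectors $a,b$ they give
\[
\alpha_{a+b}=\alpha_a\alpha_b,\qquad\alpha_b=\alpha_{a+b}\alpha_{-a}=|\alpha_a|^2\alpha_b .
\]
So the numbers $\alpha_{\mathsf e_j}$ either all vanish or all have modulus one.

If they vanish, fix $g$ and $a$. For each $j$ choose $b=\pm\mathsf e_j$ with $a-b\in\mathcal A$. Then \eqref{module} gives $A[g,a]\wedge\mathsf e_j=0$ for all $j$, and hence $A=0$.

If they have modulus one, then $\mu_j(\{0\})\to0$ and $\mu_j$, read on $\T$, concentrates at one point $y$. By \eqref{Pco}, $\int t^d\,\mathrm d\mu_j$ is bounded. Thus $y\in\T'$ and, since $|D\phi|\le Ct^\kappa$ with $\kappa<d$, we get $A=D\phi(y)$.
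\end{proof}

\section{The unstable scenario}\label{unst}
\subsection{A well around $\hat Z$}
Let $\eta_0>0$ be small. Let $\vartheta$ be smooth and nondecreasing, with $\vartheta(x)=x$ for $x\le\eta_0$ and $\vartheta$ constant for $x\ge2\eta_0$. Set
\[
G_0:=\VV\,\vartheta(\Delta^2/\UU).
\]
Since $\Delta(z)^2\le\Delta(z,0)^2\le C\UU(z)$, we have $G_0\approx\UU^{d/2-1}\Delta^2$. By \eqref{low}, if $\eta$ is small and $B\in\hat Z$ is nearest to $z$, then
\begin{equation}\label{near}
\Delta(z)^2\le\eta\UU(z)\quad\Longrightarrow\quad\UU(z)\approx\UU(B)=:s^2\ \text{ and }\ |T_s(z-B)|\le C\sqrt\eta .
\end{equation}
For $B\in\hat Z$ and $s=\UU(B)^{1/2}$, we call $h\mapsto s^{-d}\Phi(B+T_s^{-1}h)$ the \emph{rescaling at $B$} of a function $\Phi$. On $\hat Z$ we have $1+|\xi|\approx s^\kappa$. Hence $s^{-1}\Xi(B+T_s^{-1}h)$ and $s^{-2}\UU(B+T_s^{-1}h)$ have uniformly bounded derivatives on a fixed ball $\{|h|\le c\}$, where the second function is also uniformly positive and uniformly convex. By the end of Section \ref{metric}, for $\eta_0$ small $G_0$ is smooth, and the rescalings of $G_0$ and $\VV$ are bounded in $C^3$ on such a ball, uniformly in $B$. Where $\Delta^2>2\eta_0\UU$, the function $G_0$ is a constant multiple of $\VV$. Together with \eqref{near}, this gives
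\begin{equation}\label{semi}
-C\,\partial^2\VV\le\partial^2G_0\le C\,\partial^2\VV\qquad\text{on }\R^{N\times d}.
\end{equation}

We also record that, for $R\in\{P,P+H_1,P+H_2\}$,
\begin{equation}\label{coer}
R+CG_0\ge c\VV-C\qquad\text{on }\R^{N\times d}.
\end{equation}
Indeed, $R$ is a polynomial in $\zeta$ of degree at most $d$, and $R\ge c\VV-C$ on $\hat Z$ because $H_i$ is bounded there. If $\Delta(z)^2\le\eta\UU(z)$, the values of $R$ at $z$ and at a nearest point of $\hat Z$ differ by at most $C\sqrt\eta\,\VV(z)$. This is enough for a fixed small $\eta$. Otherwise $G_0\ge c\eta\VV$, while $|R|\le C\VV$.

\begin{lemma}\label{prop}
For each $c_1>0$ there are $\lambda,\eta_1>0$ with the following property. Let $B\in\hat Z$ and $s=\UU(B)^{1/2}$. Suppose that $\Phi(B)=0$, that
\begin{equation}\label{touch}
\Phi(z)\ge c_1(\UU(z)+s^2)^{d/2-1}\Delta(z,B)^2\qquad\text{for all }z,
\end{equation}
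and that the rescaling of $\Phi$ at $B$ has $C^3$-norm at most $1/c_1$ on $\{|h|\le c_1\}$. Then $\Phi-\lambda\VV$ is supported at every $A$ with $|T_s(A-B)|\le\eta_1$.
\end{lemma}
\begin{proof}
Subtract from $\Phi$ the left-hand side of \eqref{breg} multiplied by a small $\lambda$, and let $g$ be the rescaling of the result. By \eqref{breg} and \eqref{low}, $g(0)=0$ and $g(h)\ge c\min\{|h|^2,|h|\}$. Hence $\partial g(0)=0$ and $\partial^2g(0)\ge2c$. By the $C^3$-bound, $g$ is convex on a ball $\{|h|\le\eta_2\}$ of uniform radius $\eta_2\le1$. If $|h_0|\le\eta_1<\eta_2$, the tangent plane at $h_0$ lies below $g$ on this ball. Outside the ball the plane is at most $C\eta_1|h|$, while $g\ge c\eta_2|h|$. So for $\eta_1$ small it lies below $g$ everywhere.
\end{proof}

\begin{lemma}\label{onZ}
There are $L_1,c_1>0$ such that, for every $B\in Z$, the function $L_1G_0$ plus a suitable polyaffine function satisfies the assumptions of Lemma \ref{prop} at $B$.
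\end{lemma}
\begin{proof}
Apply Lemma \ref{mono} with $B'$ nearest to $z$. By Young's inequality,
\[
Q_B(z-B)\ge c\Delta(z,B)^2-C\Delta(z)^2 .
\]
Fix a small $\eta$. If $\UU(z)\le\eta s^2$, then $\Delta(z)^2\le C\eta s^2$ and $\Delta(z,B)^2\ge cs^2$, so the last term is absorbed. Otherwise $s^{d-2}\Delta(z)^2\le CG_0(z)$. In both cases
\begin{equation}\label{q1}
s^{d-2}Q_B(z-B)+CG_0(z)\ge cs^{d-2}\Delta(z,B)^2 .
\end{equation}
By \eqref{coer}, there is a large $L$ such that
\begin{equation}\label{q2}
P(z-B)+CG_0(z)\ge c\VV(z)\qquad\text{if }\UU(z)\ge Ls^2 .
\end{equation}
If instead $\UU(z)<Ls^2$, then $|P(z-B)|\le Cs^{d-2}\Delta(z,B)^2$, since $P$ is $d$-homogeneous in $\zeta$. Let $\Phi$ be the left-hand side of \eqref{q2} plus a large multiple of that of \eqref{q1}. It satisfies \eqref{touch}, and its rescaling is bounded in $C^3$ uniformly in $B$.
\end{proof}

\subsection{Barriers and penalties}
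Let $\mathfrak m$ be a smooth convex function with $\mathfrak m(x)=0$ for $x\le-2$ and $\mathfrak m(x)=x+1$ for $x\ge0$. For $b>0$ put $\Theta(a,b):=b\,\mathfrak m(a/b)$. This function is convex, nonnegative and nondecreasing in $b$. For $\Pi$ polyaffine and $s\ge0$, the function
\begin{equation}\label{block}
z\mapsto\Theta\big(\Pi(z),s^d+\VV(z)\big)
\end{equation}
is therefore smooth and polyconvex. It vanishes where $\Pi\le-2(s^d+\VV)$. It is at least $\Pi+s^d+\VV$, with equality where $\Pi\ge0$. So at the latter points it is at least $s^d$, and it remains supported after subtracting $\VV$. Finally, it is bounded by $|\Pi|+s^d+\VV$, and its Hessian is bounded by
\begin{equation}\label{bh}
C\Big(|\partial^2\Pi|+|\partial^2\VV|+\frac{|\partial\Pi|^2+|\partial\VV|^2}{\VV}\Big).
\end{equation}

\begin{lemma}\label{scales}
Let $\mathcal Y$ be a compact set disjoint from $Z_\infty$. For all large $k$ there is a smooth polyconvex function $b_k\ge0$ such that, with constants independent of $k$:
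\begin{itemize}
\item[(a)] $b_k=0$ on $\hat Z$ and on $\{\|z\|\le c2^k\}$;
\item[(b)] $b_k\le C\VV$ and $|\partial^2b_k|\le C(1+|z|)^{2d-d/\kappa-2}$;
\item[(c)] if $T_{2^k}A\in\mathcal Y$, then $b_k(A)\ge2^{kd}$ and $b_k-\VV$ is supported at $A$.
\end{itemize}
The same holds for functions of $z_i$ alone if $\mathcal Y$ is disjoint from $\Gamma$, with $\VV$ and $\|\cdot\|$ restricted to that variable.
\end{lemma}
\begin{proof}
Cover $\mathcal Y$ by finitely many sets $\{\Pi>0\}$ given by Lemma \ref{sep}(ii). Put $s=2^k$ and $\Pi_s:=s^d\,\Pi\circ T_s$. By \eqref{mild}, for each $z\in\hat Z$ there is $z'=(\zeta',\xi')\in Z_\infty$ with $|z-z'|\le C(1+|\zeta'|)^\beta$. Then $|T_sz-T_sz'|\le Cs^{\beta-1}(1+|\zeta'|/s)$. For $k$ large this gives $\Pi_s\le-c(s^d+\VV)$ on $\hat Z$. The same inequality holds on $\{\|z\|\le cs\}$, because $\Pi(0)\le-1$. After multiplying $\Pi$ by a constant, we have $\Pi_s\le-2(s^d+\VV)$ on both sets.

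Let $b_k$ be the sum of the functions \eqref{block} built on these $\Pi_s$. Then (a) and (c) hold. On the support of $b_k$ we have $s\le C\|z\|$, and so $s^d+|\Pi_s|\le C\VV$ and $|\partial^l\Pi_s|\le C(1+|z|)^{d-l}$ for $l=1,2$. Since $\VV\ge c(1+|z|)^{d/\kappa}$, (b) follows from \eqref{bh}. The proof for $\Gamma$ is identical.
\end{proof}

By \eqref{dets}, the compact set $\{z_i\colon1\le\|z_i\|\le2,\ \det\xi_i\ge0\}$ is disjoint from $\Gamma$. With the corresponding functions $b_k$, $k\ge k_0\ge1$, we define the penalties
\[
E_{i,k}(z):=2^{d\kappa}2^{kd(\kappa-1)}b_k(z_i),\qquad E_i:=\sum_{k\ge k_0}E_{i,k}.
\]
The sum is locally finite. The function $E_i$ vanishes on $\hat Z$, near $0$, and where $z_i=0$. By (c),
\begin{equation}\label{pen}
E_i(z)\ge\det\xi_i\quad\text{if }\|z_i\|\ge2^{k_0},\qquad\text{and so}\qquad E_i-\det\xi_i\ge-C\quad\text{everywhere.}
\end{equation}
The next lemma is the only place where a penalty is needed, and either one will do.

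\begin{lemma}\label{at0}
Let $i\in\{1,2\}$. If $L_1$ is large, then $\Phi:=L_1G_0+E_i+P+H_i-\det\xi_i$ satisfies the assumptions of Lemma \ref{prop} at $B=0$, for some $c_1>0$.
\end{lemma}
\begin{proof}
The function $\Phi$ is smooth, vanishes at $0$, and is nondecreasing in $L_1$. By \eqref{coer} and \eqref{pen}, for $L_1$ large we have $\Phi\ge c\VV$ outside a fixed ball. Near $0$ we have $G_0\ge c|z|^2$ and the other terms are $O(|z|^2)$, so $\Phi\ge|z|^2$ there for $L_1$ large. On the remaining compact annulus, $\Phi-L_1G_0$ is positive on $Z$ by \eqref{cert}, while $G_0$ is positive off $Z$. Increasing $L_1$ once more makes $\Phi$ positive on the annulus.
\end{proof}

\begin{proposition}\label{integrand}
There are $\lambda>0$, a vector $\mathsf b\in\R^N\setminus\{0\}$ and a smooth function $G\ge0$ on $\R^{N\times d}$ with the following properties. Put $A_0:=\mathsf b\otimes\mathsf e_1$.
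\begin{itemize}
\item[(i)] $G$, $E_1$ and $E_2$ vanish on $Z\cup\{A_0\}$, and $G(0)>0$.
\item[(ii)] $G+P\ge c\VV-C$, \ $G\le C(\VV\log(2+\VV)+|\zeta||\xi|)$, \ and $|\partial^2G|\le C(1+|z|)^{q-2}$.
\item[(iii)] Let $a_{i,k}\in[0,1]$, and suppose that for at least one $i$ we have $a_{i,k}=1$ for all $k$. Then $G+\sum_{i,k}a_{i,k}E_{i,k}-\lambda\VV$ is polyconvex.
\end{itemize}
\end{proposition}
\begin{proof}
Fix $L_1$ so large that Lemmas \ref{onZ} and \ref{at0} both apply; increasing $L_1$ in the former only changes $c_1$. By Lemma \ref{prop} and \eqref{near}, there are $\lambda,\eta>0$ such that, for both values of $i$,
\begin{equation}\label{inN}
L_1G_0+E_i-2\lambda\VV\quad\text{is supported at each point of }\mathcal N:=\{\Delta^2<\eta\UU\}.
\end{equation}
Near $Z$ we have used here that $E_i$ is polyconvex.

Next we construct a barrier outside $\mathcal N$. We claim that there is $\eta'>0$ such that $\dist(T_sA,Z_\infty)\ge\eta'$ whenever $s$ is large, $A\notin\mathcal N$ and $s\le\|A\|\le2s$. Otherwise there are such $A_j$ and $s_j\to\infty$ with $T_{s_j}A_j$ converging to a point of $Z_\infty\setminus\{0\}$. By \eqref{mild} this point is also the limit of $T_{s_j}B_j$ for some $B_j\in Z$. Then $\Delta(A_j,B_j)/s_j\to0$, which contradicts $A_j\notin\mathcal N$.

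Apply Lemma \ref{scales} to $\mathcal Y=\{1\le\|z\|\le2,\ \dist(z,Z_\infty)\ge\eta'\}$. Property (c) then covers all points outside $\mathcal N$, except those in a compact set disjoint from $\hat Z$. Cover that set by finitely many sets $\{\Pi>0\}$ from Lemma \ref{sep}(i). Let $S$ be the sum of all the $b_k$ and of the finitely many functions $\Theta(\Pi,\VV)$. Then $S\ge0$ is smooth and polyconvex, it vanishes on $Z$ and near $0$, and $S-\VV$ is supported at each point outside $\mathcal N$. At most $C\log(2+\VV(z))$ terms are nonzero at $z$. Hence $S$ satisfies the two upper bounds in (ii), by Lemma \ref{scales}(b), the form of $\Pi$ in Lemma \ref{sep}(i), \eqref{bh} and \eqref{kappa}.

By \eqref{semi}, we can choose $L_2$ such that $L_1G_0+(L_2-2\lambda)\VV$ is convex. Adding $L_2(S-\VV)+E_i$, we see that $L_1G_0+L_2S+E_i-2\lambda\VV$ is supported outside $\mathcal N$. By \eqref{inN} it is also supported in $\mathcal N$, so it is polyconvex.

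Finally we move the isolated zero from $0$ to $A_0$. Let $0\le\chi_0\le1$ be a smooth cut-off function, equal to one near $0$ and supported in a small ball that does not meet $Z$ and on which $S=E_1=E_2=0$. Set
\[
G(z):=L_1\big[(1-\chi_0(z))G_0(z)+\chi_0(z)G_0(z-A_0)\big]+L_2S(z).
\]
This modification has fixed compact support and tends to zero in $C^2$ as $\mathsf b\to0$. For $\mathsf b\ne0$ small, its sum with $\lambda\VV$ is convex, which gives (iii). Property (i) is clear. The bounds in (ii) follow from \eqref{coer}, \eqref{semi} and those for $S$.
\end{proof}

\subsection{Proof of Theorem \ref{t1}}\label{pf1}
We proceed in four steps.

\subsection*{Step 1: the Cantor set}
Let $K_0=[0,1]$. Suppose that $K_{j-1}$ is a finite union of disjoint closed intervals. For each of them, say $J$ with left endpoint $x_J$, put $\epsilon_J=|J|/(2\pi j)$. We remove from $J$ small open intervals, with disjoint closures in the interior of $J$, centered at the points
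\[
x_J+\epsilon_J(y_i\cdot\mathsf e_1+2\pi l),\qquad i=1,2,\quad0\le l<j .
\]
We call them gaps of type $i$ and generation $j$, and we take their total length to be at most $2^{-j}\eps|J|$. This defines $K_j$. Let $K=\bigcap_jK_j$. Then $|K\cap J|\ge(1-\eps)|J|$ for every interval $J$ of the construction, and the intervals of $K_j$ have length at most $1/j$. Hence every neighborhood of a point of $K$ meets both $K$ and $[0,1]\setminus K$ in positive measure. We define
\[
u(x):=\big|[0,x_1]\setminus K\big|\,\mathsf b .
\]
This map is Lipschitz. Almost everywhere, $Du=0$ if $x_1\in K$ and $Du=\mathsf b\otimes\mathsf e_1$ otherwise. So $u$ is not $C^1$ near any point with $x_1\in K$, which is (i).

\subsection*{Step 2: the integrand}
For each gap $\gamma$ choose $\beta_\gamma\in C_{\rm c}^\infty(\gamma,[0,1])$ equal to one near the center of $\gamma$. If $\gamma$ has generation $j$, choose an integer $k(\gamma)\ge j+\|\beta_\gamma\|_{C^j}$. Put
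\[
a_{i,k}:=1-\sum\{\beta_\gamma\colon\gamma\text{ has type }i\text{ and }k(\gamma)\le k\}.
\]
This sum is finite. The gaps are disjoint, and only finitely many have generation below a given $m$. Therefore $\|a_{i,k}\|_{C^m}\le C_mk$, and the assumption of Proposition \ref{integrand}(iii) holds at every $x_1\in\R$.

Write matrices in $\R^{N\times n}$ as $(z,z'')$, where $z$ consists of the first $d$ columns, and define
\begin{gather*}
\tilde G(x_1,z):=G(z)+\sum_{i,k}a_{i,k}(x_1)E_{i,k}(z),\\
F(x,(z,z'')):=\tilde G(x_1,z)+P(z)+C_*+\lambda\big[(\UU(z)+|z''|^2)^{d/2}-\VV(z)\big].
\end{gather*}
For a large constant $C_*$, Proposition \ref{integrand} gives
\begin{equation}\label{Flow}
F\ge c\,(\UU(z)+|z''|^2)^{d/2},\qquad F\ge P+C_*,
\end{equation}
and shows that $F-\lambda(\UU+|z''|^2)^{d/2}$ is polyconvex. The lower Hessian bound in \eqref{Vhess} holds for $(\UU+|z''|^2)^{d/2}$ as well, with the norm of the full matrix. As $p<d/\kappa$, the first two lines of \eqref{good} follow, with a smaller $\lambda$. By Lemma \ref{scales} and \eqref{kappa},
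\[
\sum_kk\,|\partial^2E_{i,k}(z)|\le C(1+|z|)^{d(\kappa-1)+2d-d/\kappa-2}\log(2+|z|)\le C(1+|z|)^{q-2}.
\]
This gives the third line of \eqref{good} for $l=2$. The cases $l=0,1$ follow by integration from $z=0$.

\subsection*{Step 3: the recovery sequence}
For small $\rho>0$ we define a smooth periodic map $\phi^\rho$. For $i=1,2$, we multiply the components of $\phi$ built from $\psi_i$ and $v_i$, including those in $\psi_0$, by a cut-off function. It vanishes on $B_\rho(y_i)$, equals one outside $B_{2\rho}(y_i)$, and has gradient at most $C/\rho$. Uniformly in $\rho$, the matrix $z=D\phi^\rho$ satisfies $|\zeta|\le Ct$ and $|\xi|\le Ct^\kappa$. On $B_{2\rho}(y_i)$ we have
\[
|\zeta|\le C\rho^{2\delta-1},\qquad|\xi|\le C\rho^{-1-\delta},\qquad z_{3-i}=0 .
\]
In particular $E_{3-i}(D\phi^\rho)=0$ there. If $\gamma$ is a gap of type $i$ and $\beta_\gamma(x_1)=1$, then $a_{i,k}(x_1)=0$ for $k\ge k(\gamma)$. Hence Lemma \ref{scales}(b) and Proposition \ref{integrand}(ii) yield
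\begin{equation}\label{close}
\int_{B_{2\rho}(y_i)}\sup_{\beta_\gamma(x_1)=1}\tilde G(x_1,D\phi^\rho(y))\,\mathrm dy\le C_\gamma\big(\rho^{2d\delta}|\log\rho|+\rho^{d-2+\delta}\big)\to0\qquad\text{as }\rho\to0 .
\end{equation}

Let $\chi_j\in C^\infty_{\rm c}((0,2\pi j),[0,1])$ equal one on $[\pi/4,2\pi j-\pi/4]$, with $|\chi_j'|\le C$. Put $\bar u_j(x):=|[0,x_1]\setminus K_{j-1}|\,\mathsf b$. We set $u_j=\bar u_j$ where $x_1\notin K_{j-1}$. If $x_1$ lies in an interval $J$ of $K_{j-1}$, we set
\[
u_j(x):=\bar u_j(x)+\epsilon_J\,\chi_j(y\cdot\mathsf e_1)\,\phi^{\rho_j}(y),\qquad y=\frac{(x_1-x_J,x_2,\dots,x_d)}{\epsilon_J},
\]
with $\rho_j$ to be chosen. The map $u_j$ is Lipschitz and depends only on $x_1,\dots,x_d$. We identify its gradient with the first $d$ columns. This gradient lies in $Z\cup\{A_0\}$, where $\tilde G=0$, except on two kinds of sets.

The first kind are the slabs where $\chi_j\ne1$. They have total measure at most $1/j$, and $Du_j$ is uniformly bounded on them. The second kind are finitely many rescaled copies of $B_{2\rho_j}(y_i)$, times $(0,1)^{n-d}$. By Step 1, the center of each copy has as first coordinate the center of a gap of type $i$. By \eqref{close} we can thus choose $\rho_j$ so that
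\[
\int_\Omega\tilde G(x_1,Du_j)\dx\le C/j .
\]

We have $t\in L^{d_1}(\T)$ for some $d_1>d$. So the $\zeta$-rows of $Du_j$ are bounded in $L^{d_1}$, and the $\xi$-rows are bounded in $L^{d/\kappa}$. Also $u_j\to u$ in $L^1$. Therefore $u_j\rightharpoonup u$ in $W^{1,p}$ and, by weak continuity of minors \cite{ba}, $P(Du_j)\rightharpoonup P(Du)=0$ in $L^{d_1/d}$. Consequently
\begin{equation}\label{up}
\lim_{j\to\infty}\F(u_j;O)=C_*|O|\qquad\text{for every open }O\subset\Omega .
\end{equation}
Since $\F(u;\Omega)=C_*+G(0)|K|$, this proves (ii).

\subsection*{Step 4: minimality}
Let $B\Subset\Omega$ be any ball, and let $w-u$ have compact support in $B$. Let $w_j\rightharpoonup w$ in $W^{1,p}(B,\R^N)$ with $\F(w_j;B)$ bounded. By \eqref{Flow}, the $\zeta$-rows of $Dw_j$ are bounded in $L^d$. Hence $P(Dw)\in L^1(B)$ and $P(Dw_j)\to P(Dw)$ in distributions \cite{ba}. For $\varphi\in C^\infty_{\rm c}(B,[0,1])$, the two inequalities in \eqref{Flow} give
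\[
\liminf_{j\to\infty}\F(w_j;B)\ge\liminf_{j\to\infty}\int_B\varphi\,F(x,Dw_j)\dx\ge\int_B\varphi\,(P(Dw)+C_*)\dx .
\]
Let $\varphi\uparrow1$ and use $\int_BP(Dw)\dx=\int_BP(Du)\dx=0$. We obtain $\bar\F(w;B)\ge C_*|B|$. On the other hand, $\bar\F(u;B)\le C_*|B|$ by \eqref{up}. So $u$ is a local minimizer of \eqref{rel}. \qed

\section{The stable scenario}\label{stable}
Throughout this section the assumptions of Theorem \ref{t2} are in force. Increasing $q$ slightly, we may suppose that $q>p$. Constants may depend on $F$, on the exponents and on the bound $M$. For $|A|\le M$ we put
\[
G_A(x,z):=F(x,A+z)-F(x,A)-\partial_zF(x,A)z .
\]
Since $q-1\le p$, we have
\begin{equation}\label{GA}
|G_A(x,z)|\le CW_q(z),\qquad|\partial_zG_A(x,z)|\le C\big(\min\{|z|,1\}+W(z)\big).
\end{equation}

\subsection{A G\aa rding inequality}
\begin{lemma}\label{gard}
For every $M$ there is $r_M>0$ such that
\[
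\int_BW(D\varphi)\dx\le C\int_BG_A(x,D\varphi)\dx
\]
whenever $B\subset\Omega$ is a ball of radius at most $r_M$, $|A|\le M$ and $\varphi\in W_0^{1,q}(B,\R^N)$.
\end{lemma}
\begin{proof}
By density we may take $\varphi\in C^\infty_{\rm c}(B,\R^N)$. Let $x_0$ be the center of $B$, $I:=\int_BW(D\varphi)\dx$, and let $\eta\in(0,1/C_0)$ be small. By \eqref{max} there are $t_1>0$, depending on $\eta$ but not on $\varphi$ or $B$, and $t\in[t_1,\eta]$, such that $O:=O_t$ satisfies
\begin{equation}\label{pig}
t^2|O|\le\eta^2I .
\end{equation}
For $\eta$ and $r_M$ small, $G_A(x,D\varphi^t)$ differs from $\frac12\partial_z^2F(x_0,A)\langle D\varphi^t,D\varphi^t\rangle$ by a small multiple of $|D\varphi^t|^2$. The Legendre-Hadamard condition and Plancherel's theorem give $\int_BG_A(x,D\varphi^t)\ge c\int_BW(D\varphi^t)$. Hence
\[
\int_{B\setminus O}G_A(x,D\varphi)\dx\ge c\int_BW(D\varphi^t)\dx-Ct^2|O| .
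\]
The Lipschitz map $\psi:=\varphi-\varphi^t$ vanishes outside $O$, so it belongs to $W^{1,q}_0(O,\R^N)$ and is admissible in \eqref{st}. Take $r_M$ so small that \eqref{st} holds with $\eps=t_1^2$ and that $\Lambda_M\omega(r_M)\le t_1^2$. Using $\int_OD\psi=0$ and $|D\psi|\le1+CW(D\psi)$, we get
\[
\int_OG_A(x,D\psi)\dx\ge(\lambda_M-C\eta)\int_OW(D\psi)\dx-Ct^2|O| .
\]
Finally, \eqref{GA} and Young's inequality give
\[
|G_A(x,D\varphi)-G_A(x,D\psi)|\le Ct\big(t+\min\{|D\psi|,1\}+W(D\psi)\big)\le C\eta^{-1}t^2+C\eta W(D\psi).
\]
We integrate this over $O$ and combine it with the two previous displays and \eqref{pig}. For $\eta$ small,
\[
\int_BG_A(x,D\varphi)\dx\ge c\int_B\big[W(D\varphi^t)+W(D\psi)\big]\dx-C\eta I\ge(c-C\eta)I ,
\]
with $c,C$ independent of $\eta$. We fix first $\eta$ and then $r_M$.
\end{proof}

\subsection{Caccioppoli inequality and Euler-Lagrange system}
Let $u$ be a local minimizer of \eqref{rel}, let $B$ be a ball as in Definition \ref{defmin}, and let $B'\Subset B$ be a smaller ball. By coercivity and a diagonal argument, there are $u_j\in W^{1,q}_{\rm loc}(B,\R^N)$ with $u_j\rightharpoonup u$ in $W^{1,p}$ and $\F(u_j;B)\to\bar\F(u;B)$. Then
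\begin{equation}\label{almost}
\sup\big\{\F(u_j;B)-\F(u_j+\varphi;B)\colon\varphi\in W_0^{1,q}(B',\R^N)\big\}\to0 .
\end{equation}
Indeed, suppose that along a subsequence some $\varphi_j$ lowered the energy by a fixed amount. They would be bounded in $W^{1,p}$, and a weak limit $\varphi$ would satisfy $\bar\F(u+\varphi;B)<\bar\F(u;B)$. We set
\[
\hh(x,r):=\omega(r)+r\Big(\fint_{B_r(x)}|f|^m\Big)^{1/m},\qquad E(x,r):=\fint_{B_r(x)}W\big(Du-(Du)_{B_r(x)}\big).
\]

\begin{lemma}\label{cacc}
Let $B_r=B_r(x_0)\subset B'$, with $r\le r_M$ and $\hh:=\hh(x_0,r)\le1$. Let $\ell$ be affine with $|D\ell|\le M$, let $\psi$ be Lipschitz on $B_r$, and let $\sigma\in(0,1/2)$. Put $g=u-\ell-\psi$ and $\Phi=\fint_{B_r}[W(Dg)+W(g/(\sigma r))]$. Then, with $C$ independent of $\sigma$,
\[
\limsup_{j\to\infty}\fint_{B_{r/4}}W(Du_j-D\ell)\le C\Big(\sigma\Phi+\Phi^{q/p}+\fint_{B_r}\big[W_q(D\psi)+W_q(\psi/r)\big]+\hh^2\Big).
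\]
The same bound holds for $\fint_{B_{r/4}}W(Du-D\ell)$.
\end{lemma}
\begin{proof}
Pass to a subsequence realizing the upper limit. By the theorems of Fubini and Fatou, there are $\rho\in(r/4,r/2)$ and a further subsequence such that $u_j\rightharpoonup u$ in $W^{1,p}(\partial B_\rho)$ and the mean of $W(Dg)+W(g/(\sigma r))$ on $\partial B_\rho$ is at most $C\Phi$. Let $\mathcal E_\sigma$ be the operator of Lemma \ref{ext} rescaled to $\partial B_\rho$, and let $\chi\in C_{\rm c}^\infty(B_r)$ be a standard cut-off function equal to one on $B_{r/2}$. Put $A=D\ell$, $w_j=u_j-\ell$ and
\[
\bar w_j:=\chi\psi+\mathcal E_\sigma(w_j-\psi)\in W_0^{1,q}(B_r,\R^N).
\]
Then $\bar w_j=w_j$ on $\partial B_\rho$. By Lemma \ref{ext}, including compactness, $\lim_j\fint_{B_r}W_q(D\bar w_j)$ is bounded by the right-hand side of the claimed inequality.

Apply Lemma \ref{gard} to the map equal to $w_j$ in $B_\rho$ and to $\bar w_j$ outside. By \eqref{GA},
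\[
c\int_{B_\rho}W(Dw_j)\le\int_{B_\rho}G_A(x,Dw_j)+C\int_{B_r}W_q(D\bar w_j).
\]
Next use \eqref{almost} with $\varphi_j=\bar w_j-w_j\in W^{1,q}_0(B_\rho,\R^N)$. It gives
\[
\int_{B_\rho}G_A(x,Dw_j)\le C\int_{B_\rho}W_q(D\bar w_j)+\int_{B_\rho}\Big[\big(\partial_zF(x,A)-\partial_zF(x_0,A)\big)D\varphi_j-f\cdot\varphi_j\Big]+o(1).
\]
Let $Y=\fint_{B_\rho}W(D\varphi_j)$. By \eqref{assf}, \eqref{assm} and the inequalities of Sobolev and Young, for any $\eta>0$ the last integral is at most
\[
C|B_\rho|\,\hh\Big(\fint_{B_\rho}|D\varphi_j|^{\bar p}\Big)^{1/\bar p}\le C|B_\rho|\,\hh\,(Y^{1/2}+Y^{1/\bar p})\le|B_\rho|(\eta Y+C_\eta\hh^2).
\]
Since $W(D\varphi_j)\le C[W(Dw_j)+W_q(D\bar w_j)]$, we can absorb the term with $w_j$ and conclude. The last assertion follows from the convexity of $W$.
\end{proof}

\begin{lemma}\label{el}
For all $\varphi\in C^\infty_{\rm c}(B',\R^N)$ we have $\int[\partial_zF(x,Du)D\varphi-f\cdot\varphi]\dx=0$.
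\end{lemma}
\begin{proof}
For almost every $x_0\in B'$, apply Lemma \ref{cacc} with $\psi=0$, $\sigma=1/4$ and $\ell(x)=u(x_0)+Du(x_0)(x-x_0)$. The right-hand side tends to zero with $r$. Hence every weak $L^p$-limit of a subsequence of $|Du_j-Du|$ has vanishing means at almost every point, and so $Du_j\to Du$ in $L^1(B')$. For $s\in\R$, the functions $F(x,Du_j+sD\varphi)-F(x,Du_j)$ are bounded by $C(1+|Du_j|^{q-1})$. They are equi-integrable because $q-1<p$. Passing to the limit in \eqref{almost}, we obtain
\[
\int\big[F(x,Du+sD\varphi)-F(x,Du)-sf\cdot\varphi\big]\dx\ge0,
\]
and we differentiate at $s=0$.
\end{proof}

\subsection{Excess decay}
\begin{proposition}\label{decay}
For every $M$ there is $C_1$ such that for each $\tau\in(0,1/8)$ there is $\eps>0$ with the following property. If $B_r(x)\subset B'$, $|(Du)_{B_r(x)}|\le M$ and $r+E(x,r)+\hh(x,r)\le\eps$, then
\[
E(x,\tau r)\le C_1\tau^2E(x,r)+\eps^{-1}\hh(x,r)^2 .
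\]
\end{proposition}
\begin{proof}
We argue by blow-up, as in \cite{ev}. Suppose that the claim fails for $\eps=1/k$ on balls $B_{r_k}(x_k)$, and write $\lambda_k^2=E(x_k,r_k)$ and $A_k=(Du)_{B_{r_k}(x_k)}$. Since $E(x,\tau r)\le C\tau^{-n}E(x,r)$, we have $\lambda_k>0$ and $\hh(x_k,r_k)=o(\lambda_k)$. The maps
\[
v_k(y):=\frac{u(x_k+r_ky)-(u)_{B_{r_k}(x_k)}-r_kA_ky}{r_k\lambda_k}
\]
satisfy $\fint_{B_1}W(\lambda_kDv_k)=\lambda_k^2$. Along a subsequence, $x_k\to\bar x$, $A_k\to\bar A$, and $v_k\to v$ weakly in $W^{1,\bar p}(B_1)$ and almost everywhere, with $\|v\|_{W^{1,\bar p}}\le C$.

By continuity of $\partial_z^2F$ and \eqref{GA}, for every $\eta>0$ we have
\[
|\partial_zG_A(x,z)-\partial_z^2F(x,A)z|\le\eta|z|+C_\eta W(z).
\]
We rescale the identity in Lemma \ref{el}, divide by $\lambda_k$ and let $k\to\infty$. The contributions of $f$ and of the oscillation of $\partial_zF(\cdot,A_k)$ vanish, since $\hh(x_k,r_k)=o(\lambda_k)$. Thus $\operatorname{div}(\partial_z^2F(\bar x,\bar A)Dv)=0$ in $B_1$. By the Legendre-Hadamard condition, $\|v\|_{C^2(B_{1/2})}\le C$.

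The Sobolev-Poincar\'e inequality for $W$ (see \cite{cfm} for $p<2$) shows that $\lambda_k^{-2}W(\lambda_kv_k)$ is bounded in $L^\theta(B_1)$ for some $\theta>1$. By Vitali's theorem,
\begin{equation}\label{vit}
\lambda_k^{-2}\int_{B_{1/2}}W(\lambda_k(v_k-v))\,\mathrm dy\to0 .
\end{equation}
Let $a(y)=v(0)+Dv(0)y$. We apply Lemma \ref{cacc}, with $M+1$ in place of $M$, on $B_{4\tau r_k}(x_k)$. Writing $x=x_k+r_ky$, we choose
\[
\ell(x)=(u)_{B_{r_k}(x_k)}+r_kA_ky+r_k\lambda_ka(y),\qquad\psi(x)=r_k\lambda_k(v-a)(y).
\]
The term containing $\psi$ is at most $C\tau^2\lambda_k^2$. By \eqref{vit}, $\limsup_k\lambda_k^{-2}\Phi\le C\tau^{-n}$ for each fixed $\sigma$. Since $q>p$, it follows that
\[
\limsup_{k\to\infty}\lambda_k^{-2}E(x_k,\tau r_k)\le C(\sigma\tau^{-n}+\tau^2),
\]
with $C$ independent of $\sigma$ and $\tau$. Letting $\sigma\to0$, we reach a contradiction if $C_1>C$.
\end{proof}

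\section{Partial gradient continuity}
\subsection{Proof of Theorem \ref{t2}}
The set
\[
\Omega_u:=\Big\{x\in\Omega\colon\liminf_{r\to0}E(x,r)=0,\ \ \limsup_{r\to0}|(Du)_{B_r(x)}|<\infty\Big\}
\]
has full measure. Let $x_0\in\Omega_u$, choose balls $x_0\in B'\Subset B$ as in Section \ref{stable}, and let $M=2+\limsup_{r\to0}|(Du)_{B_r(x_0)}|$. Fix $\beta\in(0,1)$ and then $\tau\in(0,1/8)$ with $C_1\tau^2\le\tau^{2\beta}$. For $x$ near $x_0$ write
\[
\mathfrak e_k=E(x,\tau^kr)^{1/2},\qquad\hh_k=\hh(x,\tau^kr),\qquad A_k=(Du)_{B_{\tau^kr}(x)} .
\]
Comparing sums with integrals, we find
\begin{equation}\label{tail}
\sum_{k\ge l}\hh_k\le C\int_0^{2\tau^lr}\omega(s)\frac{\mathrm ds}s+C\,\mathbf I^f_{1,m}(x,2\tau^lr).
\end{equation}
As long as Proposition \ref{decay} applies and $\mathfrak e_k\le1$, we have
\begin{equation}\label{iter}
\mathfrak e_{k+1}\le\tau^\beta\mathfrak e_k+C\hh_k,\qquad|A_{k+1}-A_k|\le C\mathfrak e_k .
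\end{equation}
If \eqref{iter} holds for all $k<l$, summation gives
\[
\sum_{k\le l}\mathfrak e_k+|A_l-A_0|\le C\Big(\mathfrak e_0+\sum_{k\ge0}\hh_k\Big).
\]
We can choose a small $r$ and a neighborhood of $x_0$ on which $|A_0|\le M-1$ and the right-hand side is as small as we wish. By induction, \eqref{iter} then holds for all $k$ on this neighborhood.

By \eqref{tail} and \eqref{iter}, the series $\sum_k\mathfrak e_k$ converges uniformly there. So the continuous functions $x\mapsto A_k$ converge uniformly, and $Du$ is continuous near $x_0$. This also shows that $\Omega_u$ is open. If $\omega(r)=r^\alpha$ and $f\in L^{n/(1-\alpha)}$, then $\hh_k\le C\tau^{k\alpha}$. Taking $\beta>\alpha$, we get $\mathfrak e_k\le C\tau^{k\alpha}$, and Campanato's theorem gives $Du\in C^{0,\alpha}$ near $x_0$. \qed

\subsection{Proof of Theorem \ref{t3}}
Let $O\subset\Omega$ be open, $x_0\in O$, $|A|\le M$, $\varphi\in C_{\rm c}^\infty(O,\R^N)$ and $I=\int_OW(D\varphi)\dx$.

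In case (i), apply Lemma \ref{lip} on a ball containing $O$, and let $\eta>0$. By \eqref{osg}, $\sum_{k\ge0}1/\mathcal R(M+C_02^k)=\infty$. Hence \eqref{max} provides $t_1$, independent of $\varphi$ and $O$, and $t\in[1,t_1]$, such that
\[
t^p\,\mathcal R(M+C_0t)\,|O_t|\le\eta I .
\]
Test \eqref{sqc} with $\varphi^t$. The part of the left-hand side coming from $O_t$ is at most $C\eta I$, so
\[
\int_{O\setminus O_t}\left[F(x_0,A+D\varphi)-F(x_0,A)\right]\dx\ge\lambda_M\int_{O\setminus O_t}W(D\varphi)\dx-C\eta I .
\]
Almost everywhere on $O\setminus O_t$ we have $|D\varphi|\le C_0t_1$. If the diameter of $O$ is small in terms of $\eps$, $M$ and $t_1$, we can therefore replace $x_0$ by $x$ at the cost of $\eps|O|$. On $O\cap O_t$, coercivity gives $F(x,A+D\varphi)-F(x,A)\ge cW(D\varphi)-C$, and we know that $|O_t|\le\eta I$. Adding up,
\[
\int_O\left[F(x,A+D\varphi)-F(x,A)\right]\dx\ge(c-C\eta)I-\eps|O| ,
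\]
with $c,C$ independent of $\eta$ and $\eps$. For $\eta$ small this is \eqref{st}.

In case (ii), quasiconvexity and nonnegativity give
\[
\int_Oa_\nu(x)\left[F_\nu(A+D\varphi)-F_\nu(A)\right]\dx\ge-\Big(\sup_Oa_\nu-\inf_Oa_\nu\Big)F_\nu(A)\,|O| .
\]
We add these inequalities to \eqref{st} for $F_0$ and use the uniform continuity of the $a_\nu$. \qed

\begin{thebibliography}{99}
\bibitem{af0} E. Acerbi, N. Fusco, Semicontinuity problems in the calculus of variations. \emph{Arch. Ration. Mech. Anal.} 86 (1984).
\bibitem{af} E. Acerbi, N. Fusco, A regularity theorem for minimizers of quasiconvex integrals. \emph{Arch. Ration. Mech. Anal.} 99 (1987).
\bibitem{ba} J. M. Ball, Convexity conditions and existence theorems in nonlinear elasticity. \emph{Arch. Ration. Mech. Anal.} 63 (1977).
\bibitem{cfm} M. Carozza, N. Fusco, G. Mingione, Partial regularity of minimizers of quasiconvex integrals with subquadratic growth. \emph{Ann. Mat. Pura Appl.} 175 (1998).
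\bibitem{df} C. De Filippis, Quasiconvexity and partial regularity via nonlinear potentials. \emph{J. Math. Pures Appl.} 163 (2022).
\bibitem{dm1} C. De Filippis, G. Mingione, Nonuniformly elliptic Schauder theory. \emph{Invent. Math.} 234 (2023).
\bibitem{dm2} C. De Filippis, G. Mingione, The sharp growth rate in nonuniformly elliptic Schauder theory. arXiv:2401.07160.
\bibitem{ds} C. De Filippis, B. Stroffolini, Singular multiple integrals and nonlinear potentials. \emph{J. Funct. Anal.} 285 (2023).
\bibitem{dp} B. De Maria, A. Passarelli di Napoli, Partial regularity for non autonomous functionals with non standard growth conditions. \emph{Calc. Var. PDE} 38 (2010).
\bibitem{dms} L. Diening, J. M\'alek, M. Steinhauer, On Lipschitz truncations of Sobolev functions (with variable exponent) and their selected applications. \emph{ESAIM Control Optim. Calc. Var.} 14 (2008).
\bibitem{elm} L. Esposito, F. Leonetti, G. Mingione, Sharp regularity for functionals with $(p,q)$ growth. \emph{J. Differential Equations} 204 (2004).
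\bibitem{ev} L. C. Evans, Quasiconvexity and partial regularity in the calculus of variations. \emph{Arch. Ration. Mech. Anal.} 95 (1986).
\bibitem{fm} I. Fonseca, J. Mal\'y, Relaxation of multiple integrals below the growth exponent. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 14 (1997).
\bibitem{fmm} I. Fonseca, J. Mal\'y, G. Mingione, Scalar minimizers with fractal singular sets. \emph{Arch. Ration. Mech. Anal.} 172 (2004).
\bibitem{fh} N. Fusco, J. Hutchinson, $C^{1,\alpha}$ partial regularity of functions minimising quasiconvex integrals. \emph{Manuscripta Math.} 54 (1985).
\bibitem{ga} W. Gangbo, On the weak lower semicontinuity of energies with polyconvex integrands. \emph{J. Math. Pures Appl.} 73 (1994).
\bibitem{gm} M. Giaquinta, G. Modica, Partial regularity of minimizers of quasiconvex integrals. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 3 (1986).
\bibitem{gk} F. Gmeineder, J. Kristensen, Quasiconvex functionals of $(p,q)$-growth and the partial regularity of relaxed minimizers. arXiv:2209.01613.
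\bibitem{gt} A. Guerra, R. Tione, A singular minimizer of a smooth strongly polyconvex functional in two dimensions. arXiv:2609.32404.
\bibitem{ik} C. Irving, L. Koch, Boundary regularity results for minimisers of convex functionals with $(p,q)$-growth. arXiv:2212.14723.
\bibitem{jo} S. Jeong, J. Ok, Double phase quasiconvex functionals and their partial regularity theory. arXiv:2603.19696.
\bibitem{km} T. Kuusi, G. Mingione, Partial regularity and potentials. \emph{J. \'Ec. polytech. Math.} 3 (2016).
\bibitem{ma} P. Marcellini, On the definition and the lower semicontinuity of certain quasiconvex integrals. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 3 (1986).
\bibitem{sch} T. Schmidt, Regularity of relaxed minimizers of quasiconvex variational integrals with $(p,q)$-growth. \emph{Arch. Ration. Mech. Anal.} 193 (2009).
\bibitem{sy} V. \v Sver\'ak, X. Yan, Non-Lipschitz minimizers of smooth uniformly convex functionals. \emph{Proc. Natl. Acad. Sci. USA} 99 (2002).
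\end{thebibliography}
\end{document}
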